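\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Schwarz-Pick inequalities without realizations]
{Schwarz-Pick inequalities on the polydisk and unit ball without realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher order Schwarz-Pick inequalities of Anderson, Dritschel, and Rovnyak are given short direct proofs. The polydisk case follows from one Poisson integral, and the ball case from one identity for the Taylor coefficients of a nonnegative kernel.
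\end{abstract}

\maketitle

\section{Introduction}

If $\varphi$ is analytic and of modulus at most one on the unit disk $\bbD$, then
\[
|\varphi^{(n)}(z)|\le n!\,\frac{1-|\varphi(z)|^2}{(1-|z|^2)(1-|z|)^{n-1}},
\qquad z\in\bbD,\ n\ge1 .
\]
For $n=1$ this is the Schwarz-Pick inequality, and in general it is due to Ruscheweyh \cite{R}; see also Anderson and Rovnyak \cite{AR} and Dai and Pan \cite{DP}. Anderson, Dritschel, and Rovnyak \cite{ADR} found analogs for the Schur-Agler class on the polydisk and unit ball. They represent $\varphi$ by a unitary realization, differentiate a resolvent $n$ times, and estimate the resulting sums of noncommuting products. A second method appears in the work of Dai, Chen, and Pan \cite{DCP} on the ball and Liu and Chen \cite{LC} on the polydisk. There $z$ is moved to the origin by an automorphism, the new Taylor coefficients are bounded by an inequality of F.~Wiener's type, and the derivative at $z$ is reassembled from them by the chain rule.

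This paper proves all four theorems of \cite{ADR} with no realization, automorphism, or prior coefficient inequality. The only tools are the Poisson formula and the fact that a nonnegative kernel is a Gram kernel.

Throughout, $\alpha=(n_1,\dots,n_d)$ is a nonzero multi-index, and
\[
n=|\alpha|=n_1+\cdots+n_d,\qquad \alpha!=n_1!\cdots n_d!,\qquad
\partial^\alpha=\frac{\partial^{\,n}}{\partial z_1^{n_1}\cdots\partial z_d^{n_d}} .
\]
The {\bf Schur class} on a domain consists of the analytic functions of modulus at most one. Results of \cite{ADR} are numbered as in the arXiv version.

\subsection{The inequalities on the polydisk}
An analytic function $\varphi$ on $\bbD^d$ is in the {\bf Schur-Agler class} if $\|\varphi(sT_1,\dots,sT_d)\|\le1$ for all commuting Hilbert space contractions $T_1,\dots,T_d$ and $0<s<1$. Scalar choices of the $T_j$ show that such a function is in the Schur class, and we need nothing more. With $r=\max_j|z_j|$, the main estimate \cite[Theorem 7]{ADR} is
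\begin{equation}\label{P1}
|\partial^\alpha\varphi(z)|\le\alpha!\,\frac{1-|\varphi(z)|^2}{(1-r^2)(1-r)^{n-1}} .
\end{equation}
Its companion \cite[Theorem 5]{ADR} asserts that
\begin{equation}\label{P2}
\Big|\frac{\partial\varphi}{\partial z_j}(z)\Big|\le
\frac{1-|\varphi(z)|^2}{\sqrt{1-|z_j|^2}\sqrt{1-r^2}}
\end{equation}
and, for $n\ge2$,
\begin{equation}\label{P3}
|\partial^\alpha\varphi(z)|\le(n-2)!\,\frac{1-|\varphi(z)|^2}{(1-r)^{n-1}}
\sum_{\substack{p,q=1\\p\ne q}}^n\frac1{\sqrt{1-|z_{k_p}|^2}\sqrt{1-|z_{k_q}|^2}},
\end{equation}
where the list $k_1,\dots,k_n$ contains each index $j$ exactly $n_j$ times.

Liu and Chen \cite{LC} extended \eqref{P1} to the Schur class. The product bound in Theorem~\ref{T:poly} below can also be reached by automorphisms; compare the pluriharmonic version in Chen and Rasila \cite[proof of Theorem 1]{CR}. Our contribution in this case is the proof. Differentiation of the Poisson or Schwarz kernel is the classical way to bound derivatives in terms of a real part (see Kresin and Maz'ya \cite{KM}). The additional step is Lemma~\ref{L:convex}, which makes the same calculation yield the factor $1-|\varphi(z)|^2$.

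\subsection{The inequalities on the unit ball}
An analytic function $\varphi$ on the unit ball $\bbB_d$ of $\bbC^d$ is in the {\bf Schur-Agler class} if it is a contractive multiplier of the Arveson space, which means that the kernel
\begin{equation}\label{kernel}
K(\zeta,w)=\frac{1-\varphi(\zeta)\overline{\varphi(w)}}{1-\ip{\zeta}{w}}
\end{equation}
is nonnegative. Now let $r=\|z\|_2$ be the Euclidean norm, and put
\[
s_j=\sqrt{1-r^2+|z_j|^2},\qquad j=1,\dots,d .
\]
In \cite{ADR} this quantity is written $\sqrt{1-\|\hat z_j\|_2^2}$. Theorems 12 and 10 of that paper are the estimates
\begin{align}
|\partial^\alpha\varphi(z)|&\le d^{(n-1)/2}\,\alpha!\,
\frac{1-|\varphi(z)|^2}{(1-r^2)(1-r)^{n-1}},\label{B1}\\
|\partial^\alpha\varphi(z)|&\le (n-1)!\,
\frac{1-|\varphi(z)|^2}{(1-r^2)(1-r)^{n-1}}\sum_{j=1}^d n_js_j .\label{B2}
\end{align}
Results for the Schur class, such as those of \cite{DCP}, cannot give \eqref{B1}: the Schur function $2z_1z_2$ on $\bbB_2$ violates it at the origin.

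We start from the Gram identity that underlies the realization theorem of Ball, Trent, and Vinnikov \cite{BTV}, but we only compare Taylor coefficients in it. This gives a slightly stronger result, Theorem~\ref{T:ball}. At the origin it is closely related to the version of Wiener's inequality for the Arveson space in Brevig, Seip, and Zlotnikov \cite{BSZ}.

Three lemmas are proved in \S\ref{S:lemmas}. The first two are applied to the polydisk in \S\ref{S:poly} and the third to the ball in \S\ref{S:ball}; the two arguments are independent. Operator-valued functions and sharpness are taken up in \S\ref{S:remarks}.

\section{Elementary estimates and a kernel identity}\label{S:lemmas}

\begin{lemma}\label{L:convex}
If $a,w\in\bbC$ and $|w|\le1$, then
\[
|w-2a+a^2\bar w|\le1+|a|^2-2\re(\bar aw).
\]
\end{lemma}

\begin{proof}
When $|w|=1$, we have $w-2a+a^2\bar w=\bar w(w-a)^2$, so both sides equal $|w-a|^2$. The left side is convex in $w$ and the right side is affine, so the inequality extends to the disk.
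\end{proof}

Let $\bbT$ be the unit circle. The Poisson kernel of the polydisk is
\[
P(z,\zeta)=\prod_{j=1}^d\frac{1-|z_j|^2}{|\zeta_j-z_j|^2},
\qquad z\in\bbD^d,\ \zeta\in\bbT^d .
\]

\begin{lemma}\label{L:poisson}
We have $|\partial^\alpha_zP(z,\zeta)|\le C_\alpha(z)P(z,\zeta)$, where
\[
C_\alpha(z)=\prod_{j:\,n_j\ge1}\frac{n_j!}{(1-|z_j|^2)(1-|z_j|)^{n_j-1}} .
\]
\end{lemma}

\begin{proof}
It is enough to treat $d=1$. Then $P=\zeta/(\zeta-z)+\bar z/(\bar\zeta-\bar z)$, and $\partial/\partial z$ annihilates the second term. Hence for $n\ge1$,
\[
\Big|\frac{\partial^nP}{\partial z^n}\Big|=\frac{n!}{|\zeta-z|^{n+1}}
=\frac{n!\,P}{(1-|z|^2)\,|\zeta-z|^{n-1}},
\]
and $|\zeta-z|\ge1-|z|$.
\end{proof}

For the next lemma, fix $z\in\bbB_d$. If $f$ is a scalar or vector-valued analytic function, write $f_\beta=\partial^\beta f(z)/\beta!$ for its Taylor coefficients at $z$, with $f_\beta=0$ when $\beta$ has a negative entry. Let $e_1,\dots,e_d$ be the unit multi-indices.

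\begin{lemma}\label{L:kernel}
Let $\varphi$ be in the Schur-Agler class on $\bbB_d$. There is an analytic function $h$ from $\bbB_d$ to a Hilbert space $\cH$ such that
$\|h_0\|^2=(1-|\varphi_0|^2)/(1-\|z\|_2^2)$ and, for all $\alpha\ne0$ and $t\in\bbC$,
\begin{equation}\label{identity}
|\varphi_\alpha+t\varphi_0|^2+\|x\|^2=|t|^2+\sum_{j=1}^d\|z_jx+h_{\alpha-e_j}\|^2,
\qquad x=h_\alpha+th_0 .
\end{equation}
\end{lemma}

\begin{proof}
Being nonnegative, the kernel \eqref{kernel} has the form $K(\zeta,w)=\ip{h(\zeta)}{h(w)}$, where the vectors $h(w)$ span a dense subspace of a Hilbert space $\cH$ (see \cite[Chapter 2]{AM}). The function $h$ is analytic, since it is locally bounded and $\ip{h(\cdot)}{h(w)}$ is analytic for each $w$. Also $\|h_0\|^2=K(z,z)$. Clearing the denominator in \eqref{kernel} gives
\[
\varphi(\zeta)\overline{\varphi(w)}+\ip{h(\zeta)}{h(w)}
=1+\sum_{j=1}^d\ip{\zeta_jh(\zeta)}{w_jh(w)} .
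\]
Apply the linear operation $\ell(f)=f_\alpha+tf_0$ in the variable $\zeta$, take complex conjugates, and apply $\ell$ in the variable $w$. The result is
\[
|\ell(\varphi)|^2+\|\ell(h)\|^2=|\ell(1)|^2+\sum_{j=1}^d\|\ell(\zeta_jh)\|^2 .
\]
This is \eqref{identity}, because $\ell(1)=t$ and $\ell(\zeta_jh)=z_j\ell(h)+h_{\alpha-e_j}$.
\end{proof}

\section{The Schur class on the polydisk}\label{S:poly}

\begin{theorem}\label{T:poly}
Let $\varphi$ be in the Schur class on $\bbD^d$, and let $C_\alpha$ be as in Lemma~\ref{L:poisson}. For all $z\in\bbD^d$ and $\alpha\ne0$,
\[
|\partial^\alpha\varphi(z)|\le C_\alpha(z)\,\big(1-|\varphi(z)|^2\big).
\]
\end{theorem}

\begin{proof}
By considering $\varphi(sz)$ and letting $s\uparrow1$, we may assume that $\varphi$ is analytic near the closed polydisk. Fix $z$, let $a$ be the constant $\varphi(z)$, and define
\[
u=\varphi-2a+a^2\bar\varphi,\qquad v=1+|a|^2-2\re(\bar a\varphi).
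\]
Then $\partial^\alpha u=\partial^\alpha\varphi$, $v(z)=1-|a|^2$, and $|u|\le v$ by Lemma~\ref{L:convex}. Both $u$ and $v$ are linear combinations of $1,\varphi,\bar\varphi$, so they are the Poisson integrals of their values on $\bbT^d$, with respect to normalized Lebesgue measure $\sigma$. By Lemma~\ref{L:poisson},
\begin{align*}
|\partial^\alpha\varphi(z)|
&=\Big|\int_{\bbT^d}u(\zeta)\,\partial_z^\alpha P(z,\zeta)\,d\sigma(\zeta)\Big|\\
&\le C_\alpha(z)\int_{\bbT^d}v(\zeta)P(z,\zeta)\,d\sigma(\zeta)
=C_\alpha(z)\,(1-|a|^2).\qedhere
\end{align*}
\end{proof}

\begin{corollary}
The inequalities \eqref{P1}, \eqref{P2}, and \eqref{P3} hold for every function in the Schur class on $\bbD^d$, and in particular in the Schur-Agler class.
\end{corollary}

\begin{proof}
Let $r=\max_j|z_j|$, and let $\rho=|z_i|$ be the least of the numbers $|z_j|$ with $n_j\ge1$. Using $1-|z_j|^2\ge1-r$ for $j\ne i$, and $1-|z_j|\ge 1-r$ for all $j$, we get
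\[
C_\alpha(z)\le\frac{\alpha!}{(1-\rho^2)(1-r)^{n-1}} .
\]
Since $\rho\le r$, this gives \eqref{P1} and \eqref{P2}. It also gives \eqref{P3}, because $\alpha!\le n!$ and each of the $n(n-1)$ terms of the sum in \eqref{P3} is at least $1/(1-\rho^2)$.
\end{proof}

\section{The Schur-Agler class on the unit ball}\label{S:ball}

In this section $r=\|z\|_2$ and $s_j=\sqrt{1-r^2+|z_j|^2}$. Let $m_\beta=|\beta|!/\beta!$ be the multinomial coefficient, with $m_\beta=0$ when $\beta$ has a negative entry. Pascal's rule reads $m_\alpha=\sum_jm_{\alpha-e_j}$.

\begin{theorem}\label{T:ball}
Let $\varphi$ be in the Schur-Agler class on $\bbB_d$. For all $z\in\bbB_d$ and $\alpha\ne0$,
\[
|\partial^\alpha\varphi(z)|\le\alpha!\,\frac{1-|\varphi(z)|^2}{(1-r^2)(1-r)^{n-1}}\,
\min\Big\{\sqrt{m_\alpha},\ \sum_{j=1}^ds_j\sqrt{m_{\alpha-e_j}}\Big\}.
\]
\end{theorem}

\begin{proof}
Put $a=\varphi(z)$. The diagonal of \eqref{kernel} shows that $|\varphi|\le1$, so we may assume $|a|<1$; otherwise $\varphi$ is constant. We use \eqref{identity} with two values of $t$.

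First take $t=0$. The triangle inequality in $\cH^d$ gives, for every $\beta\ne0$,
\[
\|h_\beta\|\le r\|h_\beta\|+\Big(\sum_j\|h_{\beta-e_j}\|^2\Big)^{1/2},
\]
that is, $(1-r)^2\|h_\beta\|^2\le\sum_j\|h_{\beta-e_j}\|^2$. By Pascal's rule and induction on $|\beta|$,
\begin{equation}\label{hbound}
\|h_\beta\|^2\le\frac{m_\beta}{(1-r)^{2|\beta|}}\cdot\frac{1-|a|^2}{1-r^2},
\qquad|\beta|\ge0 .
\end{equation}

Next take $t=\bar a\varphi_\alpha/(1-|a|^2)$, so that $\varphi_\alpha+ta=\varphi_\alpha/(1-|a|^2)$. With $y_j=h_{\alpha-e_j}$, the identity \eqref{identity} becomes
\begin{align*}
\frac{|\varphi_\alpha|^2}{1-|a|^2}
&=\sum_j\|y_j\|^2+2\re\Big\langle x,\sum_j\bar z_jy_j\Big\rangle-(1-r^2)\|x\|^2\\
&\le\sum_j\|y_j\|^2+\frac1{1-r^2}\Big(\sum_j|z_j|\,\|y_j\|\Big)^2,
\end{align*}
on completing the square in $x$. Insert \eqref{hbound} and write $b_j=\sqrt{m_{\alpha-e_j}}$. Then
\[
|\varphi_\alpha|\le\frac{1-|a|^2}{(1-r^2)(1-r)^{n-1}}\,
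\Big[(1-r^2)\sum_jb_j^2+\Big(\sum_j|z_j|b_j\Big)^2\Big]^{1/2}.
\]
By the Cauchy-Schwarz inequality, the expression in square brackets is at most $\sum_jb_j^2=m_\alpha$. It also equals $\sum_js_j^2b_j^2+\sum_{i\ne j}|z_i||z_j|b_ib_j$, which is at most $(\sum_js_jb_j)^2$ since $|z_j|\le s_j$.
\end{proof}

\begin{corollary}
The inequalities \eqref{B1} and \eqref{B2} hold for every function in the Schur-Agler class on $\bbB_d$.
\end{corollary}

\begin{proof}
For \eqref{B1}, use $m_\alpha=\sum_jm_{\alpha-e_j}\le\sum_{|\beta|=n-1}m_\beta=d^{\,n-1}$. For \eqref{B2}, use $\alpha!\sqrt{m_{\alpha-e_j}}\le\alpha!\,m_{\alpha-e_j}=(n-1)!\,n_j$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

\subsection*{Operator-valued functions}
The estimates of \cite{ADR} also apply when the values of $\varphi$ are operators from a Hilbert space $\cF$ to a Hilbert space $\cG$. The factor $1-|\varphi(z)|^2$ is then replaced by
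\[
\|I-A^*A\|^{1/2}\,\|I-AA^*\|^{1/2},\qquad A=\varphi(z).
\]
Both of our proofs extend to this case.

On the polydisk, choose $\xi\in\cF$ and $\eta\in\cG$, and put
\begin{align*}
u&=2\ip{(\varphi-2A+A\varphi^*A)\xi}{\eta},\\
v&=\|\xi\|^2+\|A\xi\|^2+\|\eta\|^2+\|A^*\eta\|^2
-2\re\ip{\varphi\xi}{A\xi}-2\re\ip{\varphi A^*\eta}{\eta}.
\end{align*}
Since $\|\varphi\|\le1$,
\[
2\re\ip{\varphi(\xi+A^*\eta)}{\eta+A\xi}\le\|\xi+A^*\eta\|^2+\|\eta+A\xi\|^2 .
\]
When expanded, this says that $\re u\le v$. Multiplying $\xi$ by unimodular constants, which leaves $v$ unchanged, we get $|u|\le v$. The proof of Theorem~\ref{T:poly} now gives
\[
2|\ip{\partial^\alpha\varphi(z)\xi}{\eta}|\le C_\alpha(z)
\big(\|I-A^*A\|\,\|\xi\|^2+\|I-AA^*\|\,\|\eta\|^2\big).
\]
Replace $(\xi,\eta)$ by $(s\xi,\eta/s)$ and take the infimum over $s>0$.

On the ball, we may assume $\|A\|<1$ by considering $s\varphi$ with $s\uparrow1$. Factor the kernel $(I-\varphi(\zeta)\varphi(w)^*)/(1-\ip{\zeta}{w})$ as $h(\zeta)h(w)^*$. For $\eta,t\in\cG$ with $\|\eta\|=1$, the proof of Lemma~\ref{L:kernel} gives
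\[
\|\varphi_\alpha^*\eta+A^*t\|^2+\|x\|^2=\|t\|^2+\sum_j\|\bar z_jx+h_{\alpha-e_j}^*\eta\|^2,
\qquad x=h_\alpha^*\eta+h_0^*t .
\]
The choice $t=0$ yields \eqref{hbound} for the vectors $h_\beta^*\eta$, with $\|I-AA^*\|$ in place of $1-|a|^2$. The choice $t=A(I-A^*A)^{-1}\varphi_\alpha^*\eta$ makes
\[
\|\varphi_\alpha^*\eta+A^*t\|^2-\|t\|^2
=\ip{(I-A^*A)^{-1}\varphi_\alpha^*\eta}{\varphi_\alpha^*\eta}
\ge\frac{\|\varphi_\alpha^*\eta\|^2}{\|I-A^*A\|}.
\]
The rest of the proof of Theorem~\ref{T:ball} is unchanged.

\subsection*{Sharpness}
At the origin, equality holds in Theorem~\ref{T:poly} for $z^\alpha$, and in Theorem~\ref{T:ball} for $\sqrt{m_\alpha}\,z^\alpha$. The second function is in the Schur-Agler class on $\bbB_d$, because its kernel \eqref{kernel} is
\[
\sum_{k=0}^{n-1}\ip{\zeta}{w}^k+\frac1{1-\ip{\zeta}{w}}
\sum_{|\beta|=n,\ \beta\ne\alpha}m_\beta\,\zeta^\beta\bar w^\beta .
\]
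Thus $\sqrt{m_\alpha}$ is the smallest constant that can replace $d^{(n-1)/2}$ in \eqref{B1}. We have not determined the best bounds at a general point when $d\ge2$.

\begin{thebibliography}{11}

\bibitem{AM} J.~Agler and J.~E. McCarthy, \emph{Pick interpolation and Hilbert function spaces}, Graduate Studies in Mathematics, vol.~44, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{ADR} J.~M. Anderson, M.~A. Dritschel, and J.~Rovnyak, \emph{Schwarz-Pick inequalities for the Schur-Agler class on the polydisk and unit ball}, Comput. Methods Funct. Theory \textbf{8} (2008), 339--361; arXiv:math/0702269.

\bibitem{AR} J.~M. Anderson and J.~Rovnyak, \emph{On generalized Schwarz-Pick estimates}, Mathematika \textbf{53} (2006), 161--168.

\bibitem{BTV} J.~A. Ball, T.~T. Trent, and V.~Vinnikov, \emph{Interpolation and commutant lifting for multipliers on reproducing kernel Hilbert spaces}, Oper. Theory Adv. Appl., vol.~122, Birkh\"auser, Basel, 2001, pp.~89--138.

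\bibitem{BSZ} O.~F. Brevig, K.~Seip, and I.~Zlotnikov, \emph{Bohr sets for multiplier algebras of complete Pick spaces}, arXiv:2609.26395.

\bibitem{CR} S.~Chen and A.~Rasila, \emph{Schwarz-Pick type estimates of pluriharmonic mappings in the unit polydisk}, arXiv:1409.7897.

\bibitem{DCP} S.~Dai, H.~Chen, and Y.~Pan, \emph{The Schwarz-Pick lemma of high order in several variables}, Michigan Math. J. \textbf{59} (2010), 517--533.

\bibitem{DP} S.~Dai and Y.~Pan, \emph{Note on Schwarz-Pick estimates for bounded and positive real part analytic functions}, Proc. Amer. Math. Soc. \textbf{136} (2008), 635--640.

\bibitem{KM} G.~Kresin and V.~Maz'ya, \emph{Sharp real-part theorems: a unified approach}, Lecture Notes in Mathematics, vol.~1903, Springer, Berlin, 2007.

\bibitem{LC} Y.~Liu and Z.~Chen, \emph{Schwarz-Pick estimates for holomorphic mappings from the polydisk to the unit ball}, J. Math. Anal. Appl. \textbf{376} (2011), 123--128.

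\bibitem{R} St.~Ruscheweyh, \emph{Two remarks on bounded analytic functions}, Serdica \textbf{11} (1985), 200--202.

\end{thebibliography}

\end{document}
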